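\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{pargr}[lma]{}
\newtheorem{quest}[lma]{Question}
\newtheorem{exmpl}[lma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Topological generators for unitary groups of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 22E65; Secondary 46L35, 46L40, 20F05}
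\keywords{$C^*$-algebras, unitary group, topological rank, $\JS$-stability}

\begin{abstract}
We determine how many elements are needed to generate a norm-dense subgroup of the unitary group of a separable, unital, $\JS$-stable \Cs{}. The answer is the maximum of $2$ and the corresponding number for the Hausdorff abelianization, which depends only on $K$-theory and traces. For an arbitrary simple, unital \Cs{}, we show that the closed commutator subgroup of the connected unitary group is topologically finitely generated exactly when the algebra is finitely generated.

As applications, two elements suffice for the unitary groups of the Jiang--Su algebra, the Cuntz algebras and the irrational rotation algebras, and for the automorphism group of every strongly self-absorbing \Cs{}.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a topological group $G$ is said to generate $G$ topologically if it generates a dense subgroup. The least size of such a subset is the topological rank $d(G)\in\{0,1,2,\ldots,\infty\}$.

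Computing this number is a classical problem. Tori have rank one by Kronecker's theorem. Following work of Auerbach, \cite{Aue}, Schreier and Ulam, \cite{SU}, proved that almost every pair of elements topologically generates a compact, connected, metrizable group. Kuranishi, \cite{Kur}, showed that connected semisimple Lie groups have dense subgroups with two generators. For groups that are not locally compact, the rank can reflect fine structure. For instance, Le Ma\^itre, \cite{LM}, proved that the rank of the full group of an ergodic, probability measure preserving equivalence relation is one plus the integer part of its cost. More background can be found in \cite{GLM}.

We study this problem for the unitary group $U(A)$ of a unital \Cs{} $A$ and for its identity component $U_0(A)$, both with the norm topology.

\begin{quest}\label{q:main}
For which separable, unital \Cs{s} $A$ is $d(U(A))$ finite, and what is its value?
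\end{quest}

Let $S(A)$ be the closure of the commutator subgroup of $U_0(A)$. There are two evident necessary conditions for $d(U(A))$ to be finite:
\begin{enumerate}[\quad (1)]
\item $A$ is finitely generated as a \Cs{},
\item $U(A)/S(A)$ has finite topological rank.
\end{enumerate}

The first condition has been studied extensively. Thiel and Winter, \cite{TW}, proved that one generator suffices if $A$ is separable, unital and $\JS$-stable, that is, $A\cong A\otimes\JS$ for the Jiang--Su algebra $\JS$. Further classes are treated in \cite{BCC}, while Elliott, Li and Niu, \cite{ELN}, constructed a simple, separable, unital \Cs{} that is not singly generated. Positive results of this kind give no upper bound for $d(U(A))$, since linear combinations are not available in a group. For example, $C([0,1])$ is singly generated, but its unitary group $C([0,1],\RR)/\ZZ$ has infinite rank.

The quotient in the second condition is understood through the determinant of de la Harpe and Skandalis, see \cite{dlHS} and \cite{Tho}. Much is also known about normal subgroups of $S(A)$. After earlier results such as \cite{ER} and \cite{Ng}, Robert, \cite{Rob19}, showed that $S(A)$ is topologically simple modulo its center whenever $A$ is simple. This provides generating conjugacy classes, but not finite generating sets.

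One case of Question~\ref{q:main} is easy. If $A$ is an AF-algebra, then $U(A)$ contains a dense increasing union of compact, connected groups. The Schreier--Ulam theorem and a standard Baire category argument then give $d(U(A))\leq 2$. We know of no earlier result for other simple \Cs{s}, nor have we found Question~\ref{q:main} posed in print. The argument for AF-algebras cannot work in the absence of projections. A unitary in a compact group has finite spectrum, so all compact subgroups of $U(\JS)$ consist of scalars. The following is therefore a natural test case.

\begin{quest}\label{q:Z}
Do $U(\JS)$ and $\Aut(\JS)$ have finitely generated, dense subgroups?
\end{quest}

We answer Question~\ref{q:main} for all separable, unital, $\JS$-stable \Cs{s}, without assuming simplicity or nuclearity. By Theorem~\ref{thm:rank}, they satisfy
\[
d(U(A))=\max\bigl\{2,\ d(U(A)/S(A))\bigr\}.
\]
For simple \Cs{s}, $\JS$-stable or not, we show that conditions (1) and (2) together are also sufficient for finiteness, see Theorem~\ref{thm:simple}. Both groups in Question~\ref{q:Z} have rank two.

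\medskip

Section~\ref{sect:prelim} fixes notation and states the results that we quote.

\medskip

Section~\ref{sect:results} contains the proofs. The first difficulty is that a closed subgroup of a Banach--Lie group can be arcwise connected without containing a non-trivial one-parameter group, see \cite[Remark IV.3.17]{Nee}. In Lemma~\ref{lma:cone} we construct one-parameter groups by rescaling words that tend to the identity. Such rescaling is familiar from the work of Nakai, \cite{Nak}, and Loray and Rebelo, \cite{LR}, on local diffeomorphisms. Our words come from the classical approximation of the constant $\frac12$ by polynomials with integer coefficients, see \cite{Fer}.

Combined with a theorem from \cite{TW}, this shows that eleven unitaries suffice for certain small hereditary subalgebras of $A$. We then store these unitaries on the levels of a tower whose translates cover $A$, and retrieve them by the commutator device of B.~H.~Neumann and H.~Neumann, \cite{NN}, see also \cite{Gal}. The two resulting generators can be taken from prescribed cosets of $S(A)$, see Theorem~\ref{thm:pair}.

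\medskip

In Section~\ref{sect:appl} we evaluate the rank in terms of $K$-theory and traces. Every value in $\{2,3,\ldots,\infty\}$ occurs for a simple, $\JS$-stable algebra. We also treat automorphism groups and reduced group \Cs{s}.

\section{Preliminaries}\label{sect:prelim}

\noindent
Throughout, $A$ is a non-zero, unital \Cs{}, and tensor products are minimal. We write $[x,y]=xy-yx$ and $\Ad u(x)=uxu^*$. The matrix units of $M_n$ are denoted by $e_{ij}$.

\begin{pargr}\label{pargr:her}
For positive $a\in A$, let $\her(a)=\overline{aAa}$. If $a,b$ are positive, then $\her(a+b)$ is the smallest hereditary sub-\Cs{} containing $a$ and $b$. It is the closed linear span of $aAa$, $aAb$, $bAa$ and $bAb$.

A positive element $e\in A$ is \textbf{full} if it lies in no proper ideal. In this case there are finitely many $c_j,d_j\in A$ with
\begin{equation}\label{eq:full}
1=\sum_j c_je^2d_j .
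\end{equation}
\end{pargr}

\begin{pargr}\label{pargr:Lie}
For a closed subgroup $G\subset U(A)$, set
\[
L(G)=\{x\in A : e^{tx}\in G\text{ for all }t\in\RR\},\qquad L_\CC(G)=L(G)+iL(G).
\]
By the Trotter product and commutator formulas, $L(G)$ is a closed, real Lie algebra of skew-adjoint elements. Hence $L_\CC(G)$ is a closed, complex Lie algebra with skew-adjoint part $L(G)$. Both are invariant under $\Ad g$ for $g\in G$. We use three more facts.
\begin{enumerate}[(L1)]
\item If $e^{x_k}\in G$ and $2^kx_k\to y$, then $y\in L(G)$. Indeed, $e^{ty}=\lim_k (e^{x_k})^{\lfloor 2^kt\rfloor}$.
\item If $e^a\in G$ and $\|a\|\leq\frac14$, then $[a,L_\CC(G)]\subset L_\CC(G)$. Indeed, $\ad a=\log(\Ad e^a)$ is a convergent power series in $\Ad e^a-1$.
\item If $N$ is the closure of the commutator subgroup of $G$, then $[x,y]\in L_\CC(N)$ for $x,y\in L_\CC(G)$. This follows from the commutator formula.
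\end{enumerate}
\end{pargr}

\begin{pargr}\label{pargr:S}
Let $B\subset A$ be a sub-\Cs{}. We write $U(B)$ for the group of unitaries in $1+B$. Let $\fsl(B)$ be the closed linear span of $\{[x,y]:x,y\in B\}$, let $\fsu(B)$ be its skew-adjoint part, and let $S(B)$ be the closed subgroup generated by $\exp(\fsu(B))$. A closed subgroup $G\subset U(A)$ contains $S(B)$ if and only if $L_\CC(G)$ contains $\fsl(B)$.

The group $S(A)$ is normal in $U(A)$. For small skew-adjoint $x,y$, the Baker--Campbell--Hausdorff formula gives $e^xe^ye^{-x-y}\in S(A)$. Taking powers, we see that $x\mapsto e^xS(A)$ is a homomorphism from the additive group of skew-adjoint elements onto $U_0(A)/S(A)$. In particular this quotient is abelian. Together with (L3), it follows that $S(A)$ is the closure of the commutator subgroup of $U_0(A)$, as in the introduction.
\end{pargr}

\begin{pargr}\label{pargr:Z}
The Jiang--Su algebra, \cite{JS}, is simple, separable, unital and $\JS$-stable. It has a unique tracial state, no projections except $0$ and $1$, and the same $K$-theory as $\CC$. We need the following results.
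\begin{enumerate}[(Z1)]
\item For coprime $p,q\geq2$, the algebra
\[
\JS_{p,q}=\{f\in C([0,1],M_p\otimes M_q): f(0)\in M_p\otimes1,\ f(1)\in 1\otimes M_q\}
\]
embeds unitally into $\JS$, see \cite{JS} and \cite{Ror}.
\item Hereditary sub-\Cs{s} of separable, $\JS$-stable \Cs{s} are $\JS$-stable, see \cite[Corollary 3.1]{ToW}.
\item If $B$ is $\JS$-stable, unital or not, then the natural maps $\pi_0(U(B))\to K_1(B)$ and $\pi_1(U(B))\to K_0(B)$ are isomorphisms, see \cite{Jia} and \cite{Hua}. In particular, $U(\JS)$ is connected.
\end{enumerate}
\end{pargr}

\noindent
The bounds for the number of generators of an algebra that we need are taken from \cite[Sections 2 and 3]{TW}.

\begin{thm}[Thiel, Winter]\label{thm:TW}
Let $A_1,A_2$ be separable, unital \Cs{s}, each containing a unital copy of $\JS$. Then $A_1\otimes A_2$ is generated by two self-adjoint elements, and each of its closed ideals is generated, as a \Cs{}, by three self-adjoint elements.
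\end{thm}

\section{Results}\label{sect:results}

\noindent
Let $\fsu_2$ denote the skew-adjoint $2$-by-$2$ matrices of trace zero. The first lemma takes place in the unitization of $C_0((0,1],M_2)$.

\begin{lma}\label{lma:cone}
Let $E=C_0((0,1],\fsu_2)$. There are $u_1,u_2,u_3,u_4\in\exp(E)$ such that the closed subgroup $G$ they generate satisfies $E\subset L(G)$.
\end{lma}

\begin{proof}
Let $X_1,X_2,X_3$ be the Pauli matrices multiplied by $-i/2$. In this basis of $\fsu_2$, the map $\Ad e^{\vartheta X_j}$ is the rotation of $\RR^3$ by the angle $\vartheta$ about the $j$-th axis. Set $u_j(t)=e^{tX_j/2}$ for $j=1,2,3$, and let $\Gamma$ be the group generated by $u_1,u_2,u_3$.

Step 1: We construct words that approximately halve small elements.
For a rotation $R$ by the angle $\vartheta$, the map $2-R-R^{-1}$ is $2-2\cos\vartheta$ times the projection onto the plane of rotation. Therefore
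\[
\Delta=\sum_{j=1}^3\bigl(2-\Ad u_j-\Ad u_j^*\bigr)
\]
acts on $E$ as multiplication by the function $s(t)=4(1-\cos(t/2))$. This function is strictly increasing on $[0,1]$, with $s(0)=0$ and $s(1)\leq\frac12$. Put $r=1-2s$.

For $m\geq1$, the polynomial $p_m(z)=\frac12(1-(1-2z)^m)$ has integer coefficients. Since $\Delta$ is a sum of twelve terms of the form $\pm\Ad g$ with $g\in\Gamma$, we can write
\[
p_m(\Delta)=\sum_{i=1}^{N}\varepsilon_i\Ad g_i,\qquad N\leq25^m,\quad \varepsilon_i=\pm1,\quad g_i\in\Gamma .
\]
For $x\in E$ with $25^m\|x\|\leq\frac14$, define
\[
\Phi_m(x)=\log\Bigl(\prod_{i=1}^N g_ie^{\varepsilon_ix}g_i^*\Bigr).
\]
To estimate this, let $z_1,\ldots,z_N\in\fsu_2$ with $\sigma:=\sum_i\|z_i\|\leq\frac14$, and put $w=\prod_ie^{z_i}$. Then $\|w-1\|\leq\sigma$, so $\log w\in\fsu_2$ and $\|\log w-(w-1)\|\leq\sigma^2$. Moreover $\|w-1-\sum_iz_i\|\leq e^\sigma-1-\sigma\leq\sigma^2$. Applying this at each $t$, we get $\Phi_m(x)\in E$ and
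\begin{equation}\label{eq:half}
\bigl\|\Phi_m(x)(t)-\tfrac12(1-r(t)^m)\,x(t)\bigr\|\leq 2\cdot625^m\|x(t)\|^2 .
\end{equation}
By construction, $e^{\Phi_m(x)}$ lies in the group generated by $\Gamma$ and $e^x$.

Step 2: We choose $u_4$ and find $y\in L(G)\cap E$ with $y(t)\neq0$ for all $t>0$.
For $k\geq1$, set
\[
m_k=\lceil\sqrt k\,\rceil,\qquad \lambda_k=1-r^{m_k},\qquad c_k=2^{3-k}\,625^{m_k}.
\]
Then $c:=\sum_kc_k$ is finite. For $0\leq j\leq k$, let $P_{j,k}=\lambda_{j+1}\cdots\lambda_k$, with $P_{j,j}=1$. The series $\sum_kr^{m_k}$ converges uniformly on compact subsets of $(0,1]$. For $k>j$ we have $0\leq P_{j,k}\leq\lambda_{j+1}$, and $\lambda_{j+1}(0)=0$. Hence $P_{j,k}$ converges uniformly on $[0,1]$, as $k\to\infty$, to a function $P_j\in C_0((0,1])$ with $0<P_j(t)\leq1$ for $t>0$. Set
\[
x_0=(8c)^{-1}P_0X_1,\qquad u_4=e^{x_0}.
\]
Note that $4c\|x_0(t)\|\leq\frac12P_0(t)\leq\frac12$.

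We claim that the recursion $x_k=\Phi_{m_k}(x_{k-1})$ is well defined, and that the elements $y_k=2^kx_k$ satisfy $\|y_k(t)\|\leq2\|x_0(t)\|$. Suppose this holds for all indices less than $k$. Then $25^{m_k}\|x_{k-1}\|\leq c_k\|x_0\|\leq\frac14$, so $x_k$ is defined. By \eqref{eq:half}, the error $\eta_k=y_k-\lambda_ky_{k-1}$ satisfies
\[
\|\eta_k(t)\|\leq c_k\|y_{k-1}(t)\|^2\leq4c_k\|x_0(t)\|^2 .
\]
Since
\[
y_k=P_{0,k}x_0+\sum_{j=1}^kP_{j,k}\eta_j,
\]
we obtain $\|y_k(t)\|\leq\|x_0(t)\|+4c\|x_0(t)\|^2\leq2\|x_0(t)\|$. This proves the claim.

As $\sum_j\|\eta_j\|<\infty$, the sequence $(y_k)$ converges in $E$ to $y=P_0x_0+\sum_{j\geq1}P_j\eta_j$. For $t>0$,
\[
\|y(t)\|\geq P_0(t)\|x_0(t)\|-4c\|x_0(t)\|^2\geq\tfrac12P_0(t)\|x_0(t)\|>0 .
\]
Each $e^{x_k}$ belongs to $G$, so $y\in L(G)$ by (L1).

Step 3: We show that the closed subspace $W=L(G)\cap E$ equals $E$.
It is invariant under $\Ad\Gamma$, hence under multiplication by $s$. By the Stone--Weierstrass theorem, it is a module over $C([0,1],\RR)$. For $t>0$, the space $\{x(t):x\in W\}$ is non-zero by Step 2. It is invariant under the rotations by $t/2$ about all three axes, so it is all of $\fsu_2$. A partition of unity argument now gives $W=E$.
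\end{proof}

\begin{lma}\label{lma:matrix}
Let $B\subset A$ be a sub-\Cs{} isomorphic to $M_3(H)$, where $H$ is a \Cs{} generated by $m$ self-adjoint elements. Then $d(S(B))\leq m+8$, and the commutator subgroup of $S(B)$ is dense in $S(B)$.
\end{lma}

\begin{proof}
Identify $B$ with $M_3(H)$. Let $h\in H$ be a strictly positive contraction, so that $(h^{1/n})_n$ is an approximate unit. For distinct $i,j,k$ and $x,y\in H$, we have
\begin{equation}\label{eq:steinberg}
[xe_{ij},ye_{jk}]=xy\,e_{ik},\qquad [xe_{ij},ye_{ji}]=xy\,e_{ii}-yx\,e_{jj}.
\end{equation}
By the first formula, the spaces $He_{ij}$ with $i\neq j$ lie in $\fsl(B)$.

These spaces generate $\fsl(B)$ as a closed Lie algebra. Indeed, by the second formula and the approximate unit, the closed Lie algebra they generate contains $z(e_{ii}-e_{jj})$ for all $z\in H$. Taking $z=yx$ and subtracting from the second formula, we see that it contains $[x,y]e_{ii}$. Every remaining commutator of the form $[xe_{ij},ye_{kl}]$ is off-diagonal.

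Let $N$ be the closure of the commutator subgroup of $S(B)$. By (L3) and \eqref{eq:steinberg}, $L_\CC(N)$ contains $He_{ij}$ for $i\neq j$. Hence $N=S(B)$.

Functional calculus for $h$ gives a $^*$-homomorphism $C_0((0,1],M_2)\to M_2(H)$. We place it in the upper left and in the lower right corner of $B$. The images of the unitaries from Lemma~\ref{lma:cone} are eight elements of $S(B)$. Let $a_1,\ldots,a_m$ be self-adjoint generators of $H$ of norm at most $\frac14$. Let $G\subset S(B)$ be the closed subgroup generated by these eight elements and by the unitaries $\exp(a_l(e_{12}-e_{21}))$.

For $i\neq j$, consider the closed subspace $H_{ij}=\{x\in H:xe_{ij}\in L_\CC(G)\}$. By \eqref{eq:steinberg}, we have $H_{ij}H_{jk}\subset H_{ik}$ for distinct $i,j,k$. Lemma~\ref{lma:cone} gives $C^*(h)\subset H_{ij}$ when $|i-j|=1$, and then this holds for all $i\neq j$. Using the approximate unit, we get $H_{ij}\subset H_{ik}$ and $H_{jk}\subset H_{ik}$. Thus the six spaces coincide and form a closed subalgebra of $H$. By (L2),
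\[
a_lh^{1/n}e_{13}=[a_l(e_{12}-e_{21}),h^{1/n}e_{23}]\in L_\CC(G).
\]
So this subalgebra contains every $a_l$, and therefore equals $H$. It follows that $\fsl(B)\subset L_\CC(G)$, which means $G=S(B)$.
\end{proof}

\noindent
The next two lemmas allow us to pass from a small hereditary subalgebra to all of $A$.

\begin{lma}\label{lma:glue}
Let $b_1,b_2\in A$ be positive, and suppose that $\her(b_1)\cap\her(b_2)$ contains a positive element $e$ that is full in $A$. Then every closed subgroup of $U(A)$ that contains $S(\her(b_1))$ and $S(\her(b_2))$ also contains $S(\her(b_1+b_2))$.
\end{lma}

\begin{proof}
Set $B_i=\her(b_i)$ and $D=\her(e)$. Let $L$ be the closed Lie algebra generated by $\fsl(B_1)$ and $\fsl(B_2)$, and let $F$ be the closure of $L+D$. Since $D\subset B_1\cap B_2$, we have $[D,\fsl(B_i)]\subset\fsl(B_i)$, and hence $[D,L]\subset L$. Also $[D,D]\subset L$. Consequently $[F,F]\subset L$.

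Choose $c_j,d_j$ as in \eqref{eq:full}. For $x\in B_i$, $y\in B_k$ and $a\in A$, we have
\[
xay=\sum_j[xac_je,\,ed_jy]+\sum_jed_jyxac_je .
\]
Here $xac_je\in B_i$ and $ed_jy\in B_k$, and the last sum lies in $D$. The case $i=k$ shows that $B_1,B_2\subset F$. The case $i\neq k$ then shows that $B_iAB_k\subset F$. Therefore $\her(b_1+b_2)\subset F$, and so $\fsl(\her(b_1+b_2))\subset L$.
\end{proof}

\noindent
Let $w$ be a unitary and $y$ a positive element of a unital \Cs{}, and write $y_k=w^kyw^{-k}$. We call $(w,y)$ an \textbf{$n$-tower} if $y_0y_k=0$ for $1\leq k\leq n$, and $y_0+\cdots+y_K$ is invertible for some $K$.

\begin{lma}\label{lma:tower}
For every $n$, there is an $n$-tower in $\JS$.
\end{lma}

\begin{proof}
Choose coprime $p,q>n+1$. Call a pair in $M_p\otimes M_q$ good if it is an $n$-tower with $K=pq$. Let $\sigma_p$ be the cyclic shift of the basis $\delta_0,\ldots,\delta_{p-1}$ of $\CC^p$, and let $e$ be the projection onto $\CC\delta_0$. Define $\sigma_q$ and $f$ on $\CC^q$ in the same way. By (Z1), it suffices to connect $(\sigma_p\otimes1,e\otimes1)$ to $(1\otimes\sigma_q,1\otimes f)$ by a continuous path of good pairs.

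Take a path $(z_t)_{t\in[0,1]}$ of unitaries in $M_q$ from $1$ to $\sigma_q$, and set
\[
w_t=\bigl(e\otimes z_t+(1-e)\otimes1\bigr)(\sigma_p\otimes1).
\]
Each $w_t$ cyclically permutes the $p$ subspaces $\delta_i\otimes\CC^q$, so $(w_t,e\otimes1)$ is good. The unitary $w_1$ permutes the $pq$ vectors $\delta_i\otimes\delta_j$ in a single cycle. Hence $(w_1,y)$ is good whenever $e\otimes f\leq y\leq e\otimes1$, and we can continue the path linearly to $(w_1,e\otimes f)$.

This last pair consists of a cyclic shift of an orthonormal basis and the projection onto one of the basis vectors. By symmetry, $(1\otimes\sigma_q,1\otimes f)$ can also be connected to a pair of this form. Any two such pairs are unitarily conjugate, and conjugation along a path of unitaries joins them through good pairs.
\end{proof}

\begin{lma}\label{lma:local}
Let $e\in A$ be positive and full. Then $U_0(A)\subset U(\her(e))S(A)$. If $A$ is separable and $\JS$-stable, then $U(A)=U(\her(e))S(A)$.
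\end{lma}

\begin{proof}
By \ref{pargr:S}, each element of $U_0(A)$ lies in $\exp(x)S(A)$ for some skew-adjoint $x$. With $c_j,d_j$ as in \eqref{eq:full}, we have
\[
x-\sum_jed_jxc_je=\sum_j[xc_je,\,ed_j]\in\fsl(A).
\]
Let $x'\in\her(e)$ be the skew-adjoint part of $\sum_jed_jxc_je$. Then $x-x'\in\fsu(A)$, and thus $\exp(x)S(A)=\exp(x')S(A)$. This proves the first statement.

Now let $A$ be separable and $\JS$-stable. Since $e$ is full, the inclusion $\her(e)\subset A$ induces an isomorphism on $K_1$, see \cite{Bro}. By (Z2) and (Z3), every component of $U(A)$ therefore meets $U(\her(e))$. The second statement now follows from the first.
\end{proof}

\begin{thm}\label{thm:pair}
Let $A_1,A_2$ be separable, unital \Cs{s}, each containing a unital copy of $\JS$, and let $A=A_1\otimes A_2$. Given $g_1,g_2\in U_0(A)$, there exist
\[
u\in g_1S(A)\quad\text{and}\quad v\in g_2S(A)
\]
such that the closed subgroup generated by $u$ and $v$ contains $S(A)$. If $A$ is $\JS$-stable, then the same holds for all $g_1,g_2\in U(A)$.
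\end{thm}

\begin{proof}
Set $n=3\cdot2^{12}$. By Lemma~\ref{lma:tower}, there is an $n$-tower $(w,y)$ in $\JS\subset A_2\subset A$. Then $w\in U_0(A)$, and $y$ is full in $A$. Put $y_k=w^kyw^{-k}$ and $H=\her(y)\subset A$.

Step 1: We show that $H$ is generated by three self-adjoint elements.
We have $H=A_1\otimes H_2$ with $H_2=\overline{yA_2y}$. The subalgebra $H_0=\overline{y\JS y}$ of $H_2$ is $\JS$-stable by (Z2), and it contains an approximate unit for $H_2$. We thus obtain unital embeddings $\JS\subset M(H_0)\subset M(H_2)$ into the multiplier algebras. Now $H$ is an ideal in $A_1\otimes(H_2+\JS)$, and Theorem~\ref{thm:TW} applies.

Step 2: We find $v\in g_2S(A)$ such that $(v,y)$ is an $n$-tower.
By Lemma~\ref{lma:local}, there is $g\in U(H)$ with $v:=wg\in g_2S(A)$. Put $z_k=v^kyv^{-k}$ for $k\in\ZZ$. The unitary $g$ normalizes $\her(y_0)$ and commutes with $\her(y_k)$ for $1\leq k\leq n$. Hence $\her(z_k)=\her(y_k)$ for $0\leq k\leq n$. Conjugating by powers of $v$, we get
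\begin{equation}\label{eq:orth}
z_jz_k=0\qquad\text{whenever }1\leq|j-k|\leq n.
\end{equation}
We also have $\her(z_0+\cdots+z_k)=\her(y_0+\cdots+y_k)$ for every $k\geq0$. Indeed, assume this for some $k$. Since this algebra contains $g-1$, it is normalized by $g$. Applying $\Ad v$ therefore gives $\her(z_1+\cdots+z_{k+1})=\her(y_1+\cdots+y_{k+1})$, and adding $z_0=y_0$ completes the induction. Thus $z_0+\cdots+z_K$ is invertible for some $K$.

Step 3: We define $u$.
Let $B=\her(z_0+z_1+z_2)$. By \eqref{eq:orth}, the assignment $xe_{ij}\mapsto v^{i-1}xv^{1-j}$ is an isomorphism from $M_3(H)$ onto $B$. By Step 1 and Lemma~\ref{lma:matrix}, the group $S(B)$ has topological generators $s_1,\ldots,s_{11}$. Put $\theta=\Ad v^3$. By Lemma~\ref{lma:local}, there is $s_0\in U(H)\subset U(B)$ with $\theta(s_0)\in g_1S(A)$. Set
\[
u=\prod_{l=0}^{11}\theta^{2^l}(s_l)\in g_1S(A),
\]
and let $G$ be the closed subgroup generated by $u$ and $v$.

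Step 4: We show that $S(B)\subset G$.
By \eqref{eq:orth} and the choice of $n$, the algebras $\theta^k(B)$ with $|k|<2^{11}$ are pairwise orthogonal. For $1\leq i\leq11$, the group $G$ contains
\[
\theta^{-2^i}(u)=s_it_i,\qquad\text{where }t_i=\prod_{l\neq i}\theta^{2^l-2^i}(s_l).
\]
The numbers $2^l-2^i$ with $l\neq i$ are non-zero, and they are different for different pairs $(l,i)$. Hence the unitaries $t_i$ commute with each other and with $B$.

It follows that the group commutator of $s_it_i$ and $s_jt_j$ equals that of $s_i$ and $s_j$. So the latter belongs to the closed subgroup $N=G\cap S(B)$. Moreover, $\Ad s_i$ agrees with $\Ad(s_it_i)$ on $S(B)$, so each $s_i$ normalizes $N$. Therefore $N$ is normal in $S(B)$, with abelian quotient. By Lemma~\ref{lma:matrix}, $N=S(B)$.

Step 5: We show that $S(A)\subset G$.
Conjugating by $v^k$, we see that $G$ contains $S(\her(z_k+z_{k+1}+z_{k+2}))$ for every $k$. Apply Lemma~\ref{lma:glue} successively for $k=1,2,\ldots$ with
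\[
b_1=z_0+\cdots+z_{k+1},\qquad b_2=z_k+z_{k+1}+z_{k+2},\qquad e=z_k .
\]
This shows that $G$ contains $S(\her(z_0+\cdots+z_{k+2}))$ for all $k\geq0$. By Step 2, this hereditary subalgebra is $A$ when $k$ is large.
\end{proof}

\begin{thm}\label{thm:rank}
Let $A$ be a separable, unital, $\JS$-stable \Cs{}, and let $G$ be a closed subgroup with $S(A)\subset G\subset U(A)$. Then
\[
d(G)=\max\{2,\ d(G/S(A))\}.
\]
In particular, $d(S(A))=2$. The formula also holds if $A$ is any tensor product as in Theorem~\ref{thm:pair} and $G$ is a closed subgroup with $S(A)\subset G\subset U_0(A)$.
\end{thm}

\begin{proof}
A unital, $\JS$-stable algebra $A\cong A\otimes\JS$ contains a unital copy of $\JS$, so Theorem~\ref{thm:pair} applies in both cases.

By Lemma~\ref{lma:matrix}, the subgroup $S(B)$ in the preceding proof is not abelian. Hence $d(G)\geq2$. Clearly also $d(G)\geq d(G/S(A))$.

Conversely, suppose that $m\geq2$ and that the images of $g_1,\ldots,g_m\in G$ topologically generate $G/S(A)$. Replace $g_1,g_2$ by the unitaries $u,v$ from Theorem~\ref{thm:pair}. The closed subgroup generated by $u,v,g_3,\ldots,g_m$ contains $S(A)$ and has dense image in $G/S(A)$. It therefore equals $G$.
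\end{proof}

\noindent
For simple algebras, finiteness of the rank can be decided without any regularity assumption.

\begin{thm}\label{thm:simple}
Let $A$ be a simple, unital \Cs{}. Then $d(S(A))$ is finite if and only if $A$ is finitely generated. Consequently, $d(U(A))$ is finite if and only if $A$ is finitely generated and $d(U(A)/S(A))$ is finite. The same holds with $U_0(A)$ in place of $U(A)$.
\end{thm}

\begin{proof}
The first statement implies the others, since $U_0(A)$ spans $A$. For matrix algebras it follows from \cite{SU}, so assume that $A$ is infinite-dimensional. By Glimm's lemma, there is a non-zero $^*$-homomorphism $\varphi\colon C_0((0,1])\otimes M_3\to A$. Let $\iota$ be the identity function on $(0,1]$, and set
\[
b=\varphi(\iota\otimes1),\qquad y=\varphi(\iota\otimes e_{11}),\qquad f=\varphi(\iota\otimes e_{22}).
\]
Then $\her(b)\cong M_3(\her(y))$. Choose non-zero, positive contractions $e,e'\in C^*(y)$ with $e'e=e$, and put $D=\her(1-e')$. Then $D$ is simple, $De=0$, and $D$ contains $\varphi(\iota\otimes e_{ij})$ for $i,j\in\{2,3\}$.

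Step 1: For $F=A$ and for $F=D$, we show that the closed algebra $C$ generated by $\fsl(F)$ is $F$.
This is an argument of Herstein, \cite{Her}. For $c\in C$ and $a,x,x'\in F$, we have $[a,c]x=[a,cx]-c[a,x]\in C$, and then
\[
x'[a,c]x=[a,c]xx'+\bigl[x',[a,c]x\bigr]\in C .
\]
The element $\varphi(\iota\otimes e_{23})\in\fsl(F)$ is not central. So $C$ contains a non-zero ideal of $F$, and $C=F$.

In particular, $S(A)$ generates $A$ as a \Cs{}. Thus $A$ is finitely generated if $d(S(A))$ is finite. For the converse, assume from now on that $A$ is generated by a finite set $X$ of self-adjoint elements, with $1\in X$.

Step 2: We show that $d(S(\her(b)))$ is finite.
Write $1=\sum_{j=1}^rc_jy^2d_j$, and put $c_0=d_0=1$. Inserting this sum between consecutive factors $x_i\in X$ of a product $yx_1\cdots x_ky$, we see that the finitely many elements $yd_ixc_jy$ with $x\in X$ generate $\her(y)$. Now apply Lemma~\ref{lma:matrix}.

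Step 3: We find $w_1,\ldots,w_l\in S(D)$ such that $e'+\sum_jw_jfw_j^*$ is invertible.
Let $\omega$ be a state on $A$ with $\omega(e')=0$, and consider
\[
J=\{x\in D:\omega(wx^*xw^*)=0\text{ for all }w\in S(D)\}.
\]
This is a closed left ideal of $D$ with $J\,S(D)\subset J$. Differentiating along one-parameter groups gives $J\,\fsl(D)\subset J$. By Step 1, $J$ is a two-sided ideal. It does not contain $1-e'$, so $J=0$. Hence $\omega(wfw^*)>0$ for some $w\in S(D)$. The states vanishing on $e'$ form a compact set. So there are finitely many $w_j\in S(D)$ such that no state vanishes on $e'+\sum_jw_jfw_j^*$, as desired.

Let $G\subset S(A)$ be the closed subgroup generated by $S(\her(b))$ and $w_1,\ldots,w_l$. Then $d(G)$ is finite by Step 2. Since $e+f\in\her(b)$ and $w_j$ commutes with $e$, the group $G$ contains each $S(\her(e+w_jfw_j^*))$. These hereditary subalgebras and $\her(b)$ all contain the full element $e$. By Step 3, the hereditary subalgebra they generate together is $A$. Repeated use of Lemma~\ref{lma:glue} gives $G=S(A)$.
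\end{proof}

\section{Applications}\label{sect:appl}

\noindent
We first make the right-hand side of the formula in Theorem~\ref{thm:rank} explicit. Afterwards we turn to automorphism groups, and to examples that need not be $\JS$-stable.

\begin{pargr}\label{pargr:det}
Let $A$ be separable, unital and $\JS$-stable. Let $\Aff T(A)$ be the space of continuous, real, affine functions on its tracial state space, understood as $0$ if there are no tracial states. Let $\rho\colon K_0(A)\to\Aff T(A)$ be the usual pairing, and set
\[
V(A)=\Aff T(A)/\overline{\rho(K_0(A))}.
\]
By \cite[Theorem 3.2]{Tho}, the de la Harpe--Skandalis determinant identifies the topological group $U_0(A)/S(A)$ with the quotient of $\Aff T(A)$ by the closure of the image of $\pi_1(U(A))$. By (Z3), this quotient is $V(A)$, and $U(A)/U_0(A)\cong K_1(A)$.

Lemma~\ref{lma:local}, applied to two orthogonal full elements, shows that $U(A)/S(A)$ is abelian. Its subgroup $V(A)$ is open and divisible, so it splits off. With $K_1(A)$ discrete, Theorem~\ref{thm:rank} becomes
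\[
d(U(A))=\max\{2,\ d(V(A)\times K_1(A))\},\qquad d(U_0(A))=\max\{2,\ d(V(A))\}.
\]
\end{pargr}

\begin{cor}\label{cor:formula}
Let $A$ be a separable, unital, $\JS$-stable \Cs{}. Let $k$ be the least number of generators of $K_1(A)$, and let $r$ be its torsion-free rank.
\begin{enumerate}
\item If $\rho(K_0(A))$ is dense in $\Aff T(A)$, in particular if $A$ has no tracial states, then $d(U(A))=\max\{2,k\}$.
\item If $\Aff T(A)$ is finite-dimensional and $\rho(K_0(A))$ is not dense, then
\[
d(U(A))=\max\{2,\ k,\ a+r+1\},
\]
where $a$ is the codimension of the real linear span of $\rho(K_0(A))$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) and the case $k=\infty$ are immediate from \ref{pargr:det}. In the remaining case, $V=V(A)\cong\RR^a\times\TT^b$ with $a+b>0$, and $K_1(A)\cong\ZZ^r\times F$ for a finite group $F$ with $k-r$ generators.

Clearly $d(V\times K_1(A))\geq k$. Topological generators of $V\times\ZZ^r$ project to a spanning set of $\RR^{a+r}$. If there were only $a+r$ of them, they would generate a discrete subgroup, which cannot be dense. So at least $a+r+1$ generators are needed.

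Conversely, $V$ is topologically generated by a basis of $\RR^a$ and one more element, by Kronecker's theorem. Hence there are $\max\{a+1,k-r\}$ elements of $V\times F$ whose images topologically generate each of the two factors. Their multiples by $|F|$ lie in $V$ and still generate it topologically, since $V$ is divisible. So these elements topologically generate $V\times F$. It remains to add a basis of $\ZZ^r$.
\end{proof}

\begin{exmpl}\label{exmpl:values}
Corollary~\ref{cor:formula} gives $d(U(\JS))=2$. Unital Kirchberg algebras are $\JS$-stable and have no tracial states, so their unitary groups have rank $\max\{2,k\}$. For the Cuntz algebras $\mathcal{O}_n$ with $2\leq n\leq\infty$, the rank is two. An irrational rotation algebra $A_\theta$ is $\JS$-stable, with a unique trace, $\rho(K_0(A_\theta))=\ZZ+\theta\ZZ$ and $K_1(A_\theta)=\ZZ^2$. Hence $d(U(A_\theta))=2$ as well.

Every non-empty, metrizable Choquet simplex is the tracial state space of a simple, separable, unital, nuclear \Cs{} $A$ with $K_0(A)=\ZZ[1]$ and $K_1(A)=0$, see \cite{JS}. After tensoring with $\JS$, we may assume that $A$ is $\JS$-stable. If the simplex has $m<\infty$ extreme points, then $a=m-1$ and $d(U(A))=\max\{2,m\}$. If it is infinite-dimensional, then $V(A)$ maps onto the infinite-dimensional Banach space $\Aff T(A)/\RR1$, and $d(U(A))=\infty$. All of these algebras are singly generated and have connected unitary groups.
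\end{exmpl}

\begin{pargr}\label{pargr:onetrace}
Suppose that a unital \Cs{} $A$ has at most one tracial state. Bounded tracial functionals are linear combinations of tracial states, so the Hahn--Banach theorem gives $A=\fsl(A)+\CC1$. By \ref{pargr:S}, it follows that $U_0(A)=\TT\cdot S(A)$.
\end{pargr}

\noindent
We equip $\Aut(A)$ with the topology of pointwise norm convergence.

\begin{cor}\label{cor:aut}
Let $A$ be a separable, unital, $\JS$-stable \Cs{} with at most one tracial state. Then the closure of $\{\Ad u:u\in U_0(A)\}$ in $\Aut(A)$ is topologically generated by two inner automorphisms. If $A$ is any strongly self-absorbing \Cs{}, for instance $\JS$, $\mathcal{O}_2$ or $\mathcal{O}_\infty$, then $d(\Aut(A))=2$.
\end{cor}

\begin{proof}
By \ref{pargr:onetrace}, the groups $U_0(A)$ and $S(A)$ have the same image in $\Aut(A)$. So the first statement follows from Theorem~\ref{thm:rank}.

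A strongly self-absorbing \Cs{} has at most one tracial state, \cite{ToW}, and it is $\JS$-stable, \cite{Win}. By (Z3) it is $K_1$-injective. Therefore \cite[Theorem 2.2]{DW} applies, and shows that each automorphism is the pointwise limit of $\Ad u_t$ for a continuous path of unitaries starting at $1$. Thus $d(\Aut(A))\leq2$. Equality holds because $\Aut(A)$ is not abelian.
\end{proof}

\begin{cor}\label{cor:groups}
For $k,l\in\{2,3,\ldots,\infty\}$, we have $d(U_0(C^*_r(F_k\times F_l)))=2$, where $F_k$ is the free group of rank $k$. If $\Gamma$ is a finitely generated group such that $C^*_r(\Gamma)$ is simple, then $d(U_0(C^*_r(\Gamma)))$ is finite.
\end{cor}

\begin{proof}
All of these algebras are simple, and hence have a unique tracial state by \cite{BKKO}. By \ref{pargr:onetrace}, the group $U_0(A)/S(A)$ is a quotient of $\TT$ in each case, so it has rank at most one. Robert, \cite{Rob12}, proved that $\JS$ embeds unitally into $C^*_r(F_\infty)$, and hence into every $C^*_r(F_k)$ with $k\geq2$. Since $C^*_r(F_k\times F_l)\cong C^*_r(F_k)\otimes C^*_r(F_l)$, the first statement follows from Theorem~\ref{thm:rank}. The second follows from Theorem~\ref{thm:simple}.
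\end{proof}

\begin{quest}\label{q:last}
Is $d(S(A))\leq2$ for every simple, unital, singly generated \Cs{} $A$?
\end{quest}

\noindent
In the proof of Theorem~\ref{thm:pair}, the tensor decomposition is needed only for Step 1. The answer to Question~\ref{q:last} is therefore positive whenever $A$ contains a unital copy of $\JS$ and there is a common finite bound for the number of generators of the algebras $\her(y)$, with $y\in\JS$ positive. One only has to adjust the height of the tower to this bound.

\end{document}
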